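\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\noindent{\bf Proof. }}{\hfill$\Box$\medskip}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\eps}{\varepsilon}

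\begin{document}

\title{Global weak solutions of a Cahn--Hilliard/Allen--Cahn model of viscoelasticity at large strains without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study, in three space dimensions, the Cahn--Hilliard model coupled to Allen--Cahn regularized viscoelasticity introduced by Agosti, Colli, Garcke and Rocca. Their existence theorem requires an elastic energy density of growth $p<6$ and a polynomial bound on the Cahn--Hilliard potential. We remove both restrictions. A global weak solution exists for all finite energy data and all $C^1$ energy densities that are bounded from below, with the constitutive equations understood in a renormalized sense. Singular potentials, such as the logarithmic one, are also allowed. The main tool is a construction of divergence-free test fields that are small on a given set of small capacity. If the derivatives of the energy grow more slowly than every Gaussian, in particular for every polynomial growth, the solution is in $H^2$ at almost every time and satisfies the usual weak formulation. The regularity $L^2(0,T;H^2)$ of the deformation gradient holds for $p\le 6$, and for every $p>6$ we give an energy and a datum for which no solution has it. A stationary example shows that the Gaussian exponent is sharp as well.
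\end{abstract}

\section{Introduction}
Phase separation in polymer solutions and biological tissues is often modelled by coupling the Cahn--Hilliard equation with viscoelasticity in Eulerian coordinates, cf., e.g., \cite{ACGR2,Brunk,GKT}. The transport equation for the deformation gradient provides little compactness, so existence results usually rely on a diffusive regularization. Neo--Hookean energies with phase-dependent coefficients are treated in this way in \cite{ACGR2}. A Lagrangian model is analysed in \cite{ES}, with a regularizing energy that makes the deformation gradient continuous and with growth conditions on the stress.

To reach general nonlinear energies in three dimensions, Agosti, Colli, Garcke and Rocca \cite{ACGR} proposed the system
\begin{equation}\label{sys}
\begin{cases}
-\nu\Delta\bv+\nabla s=\mu\nabla\phi+\diver(\bM\bF^T)+\nabla\bF\odot\bM,\qquad \diver\bv=0,\\[2pt]
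\partial_t\bF+(\bv\cdot\nabla)\bF-(\nabla\bv)\bF+\gamma\bM=\mathbf 0,\\[2pt]
\bM=\partial_{\bF}w(\phi,\bF)-\lambda\Delta\bF,\\[2pt]
\partial_t\phi+\bv\cdot\nabla\phi-\diver(b(\phi)\nabla\mu)=0,\\[2pt]
\mu=\psi'(\phi)-\Delta\phi+\partial_\phi w(\phi,\bF)
\end{cases}
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, with the boundary and initial conditions
\begin{equation}\label{bc}
b(\phi)\nabla\mu\cdot\bn=\nabla\phi\cdot\bn=0,\quad [\nabla\bF]\bn=\mathbf 0,\quad \bv=\mathbf 0,\qquad (\phi,\bF)|_{t=0}=(\phi_0,\bF_0).
\end{equation}
The unknowns are the velocity $\bv$, the pressure $s$, the deformation gradient $\bF$, the phase field $\phi$, and the potentials $\bM$ and $\mu$. The constants $\nu,\gamma,\lambda$ are positive, $b$ is the mobility, $w$ the elastic energy density and $\psi$ the Cahn--Hilliard potential. In \cite[Theorem 3.1]{ACGR} a global weak solution with $\bF\in L^2(0,T;H^2)$ is obtained for energies that are bounded from below and satisfy
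\begin{equation}\label{growth}
|\partial_{\bT}w(r,\bT)|\le C(1+|\bT|^{p-1}),\qquad |\partial_r w(r,\bT)|\le C(1+|\bT|^{p}),
\end{equation}
$w(r,\bT)\le C(1+|\bT|^p)$ and $|\psi'(r)|\le C(1+|r|^l)$, where
\[
p<6,\qquad l<6+\frac{8}{\max(2,2p-6)}\le 10 .
\]
A convex--concave splitting of $\psi$ is also assumed, and singular potentials are left open. To our knowledge, this is the best available existence result for \eqref{sys}.

Beyond these exponents the elliptic bootstrap of \cite{ACGR} stops. The force $\nabla\bF\odot\bM$ is then a product of two factors whose approximations converge only weakly in $L^2$. The same difficulty arises for the Ericksen--Leslie system. There it is overcome by concentration-cancellation in two dimensions \cite{Kortum}, and in three dimensions by a hemisphere condition that excludes concentration \cite{LW}.

We use two independent arguments. First, we show that the gradients can concentrate only where $(\phi,\bF)$ is large, and we make the test field small on that set while keeping it divergence-free. The new field is the Piola transform of the old one under a composition of contractions built from superharmonic functions. This differs from solenoidal Lipschitz truncation \cite{BDF}, which makes a field Lipschitz but does not make it small on a prescribed set. Second, the monotonicity formula for gradient systems with a nonnegative potential (see \cite{Alikakos}; it is used at fixed times in \cite{LW}) yields an exponential integrability estimate that does not depend on the potential.

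The new results are the following:
\begin{itemize}
\item Existence of global weak solutions with no growth, convexity or coercivity condition on $w$ and $\psi$, and also for singular $\psi$ (Theorem \ref{thm:ex});
\item Spatial $H^2$ regularity, and the weak formulation of \cite{ACGR}, for all polynomial and sub-Gaussian growths, with the full regularity class of \cite{ACGR} for $p\le6$ (Theorem \ref{thm:reg});
\item Sharpness of the exponent $p=6$ and of the Gaussian exponent (Theorem \ref{thm:sharp}).
\end{itemize}

Section 2 fixes the notation. Section 3 contains the statements and the two main tools. The three theorems are proved in Sections 4, 5 and 6, and Section 7 lists the questions that remain open.

\section{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, $\langle\cdot,\cdot\rangle$ for the duality between $(H^1)'$ and $H^1$, and $\bar f$ for the mean of $f$ over $\Omega$. Target spaces are omitted. For $0<r<1$, $f\in L^r(0,T;X)$ means that $\|f\|_X^r$ is integrable. The space of divergence-free fields in $C_c^\infty(\Omega;\R^3)$ is $\mathcal V$, and $H^1_{0,\diver}$ is its closure in $H^1$. We use $(\nabla\bv)_{ij}=\partial_jv_i$ and $(\nabla\bF\odot\bM)\cdot\bu=\bM:(\bu\cdot\nabla)\bF$. The cofactor matrix is $\cof\bT$ and the operator norm is $|\bT|_{op}$.

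It is convenient to collect the unknowns in the $\R^{10}$-valued functions
\[
U:=(\phi,\sqrt\lambda\,\bF),\qquad G:=(\mu,\bM/\sqrt\lambda),\qquad\text{and to set}\quad W(U):=\psi(\phi)+w(\phi,\bF).
\]
The constitutive equations \eqref{sys}$_3$ and \eqref{sys}$_5$ and the free energy then read
\[
-\Delta U+DW(U)=G,\qquad E(U):=\int_\Omega\Big(\frac12|\nabla U|^2+W(U)\Big).
\]
For integers $R\ge3$ we use the cut-off $\chi_R(r):=\min\{1,\max\{0,2-\log r/\log R\}\}$. It equals $1$ on $[0,R]$, vanishes on $[R^2,\infty)$, and satisfies
\begin{equation}\label{chi}
|\chi_R'(r)|\le \frac1R,\qquad r|\chi_R'(r)|\le\frac1{\log R}.
\end{equation}
The letter $C$ denotes constants that may change from line to line. They do not depend on the approximation or cut-off parameters unless this is indicated.

\section{Assumptions and main results}
We assume the following:
\begin{itemize}
\item[\bf A0] $\Omega\subset\R^3$ is a bounded domain of class $C^2$;
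\item[\bf A1] $b\in C^0(\R)$ and $0<b_0\le b\le b_1$;
\item[\bf A2] $w\in C^1(\R\times\R^{3\times3})$ is bounded from below;
\item[\bf A3] either $\psi\in C^1(\R)$ is bounded from below (\emph{regular case}), or $\psi=\psi_++\psi_-$, where $\psi_-\in C^1(\R)$ and $\psi_+$ is convex, lower semicontinuous, equal to $+\infty$ outside $[-1,1]$ and $C^1$ on $(-1,1)$, with $\psi_+'(r)\to\pm\infty$ as $r\to\pm1$ (\emph{singular case});
\item[\bf A4] $U_0=(\phi_0,\sqrt\lambda\,\bF_0)\in H^1(\Omega)$ and $E(U_0)<\infty$; in the singular case, also $|\bar\phi_0|<1$.
\end{itemize}

\begin{dfn}\label{def}
A weak solution of \eqref{sys}--\eqref{bc} is a quintuple with
\begin{gather*}
\bv\in L^2(0,T;H^1_{0,\diver}),\qquad \bF,\phi\in L^\infty(0,T;H^1),\qquad \bM\in L^2(\Omega_T),\qquad\mu\in L^2(0,T;H^1),\\
\partial_t\bF\in L^2(0,T;L^{3/2}),\qquad \partial_t\phi\in L^2(0,T;(H^1)'),\qquad U(0)=U_0,
\end{gather*}
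such that, for a.e.\ $t\in(0,T)$,
\begin{align}
&\nu(\nabla\bv,\nabla\bu)=\int_\Omega\Big(\mu\nabla\phi\cdot\bu-\bM\bF^T:\nabla\bu+\bM:(\bu\cdot\nabla)\bF\Big)\quad\forall\,\bu\in\mathcal V,\label{W1}\\
&\partial_t\bF+(\bv\cdot\nabla)\bF-(\nabla\bv)\bF+\gamma\bM=\mathbf 0\quad\text{a.e.\ in }\Omega,\label{W2}\\
&\langle\partial_t\phi,\zeta\rangle+\int_\Omega\big((\bv\cdot\nabla\phi)\zeta+b(\phi)\nabla\mu\cdot\nabla\zeta\big)=0\quad\forall\,\zeta\in H^1,\label{W3}\\
&\int_\Omega\big(\nabla U:\nabla Z+DW(U)\cdot Z\big)=(G,Z).\label{W4}
\end{align}
Here \eqref{W4} is required for all $Z\in H^1\cap L^\infty$ that vanish a.e.\ on $\{|U(t)|>k\}$ for some $k$. In the singular case we also require that $|\phi|<1$ a.e.\ and that $\psi'(\phi)$ is integrable on $\{|U|\le k\}\subset\Omega_T$ for every $k$.
\end{dfn}

\begin{rem}\label{rem:ren}
Condition \eqref{W4} is a renormalized formulation in the spirit of \cite{BGDM}. If $DW(U(t))\in L^1(\Omega)$, it holds for every $Z\in H^1\cap L^\infty$. Indeed, test with $\chi_R(|U|)Z$ and let $R\to\infty$, using \eqref{chi}.
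\end{rem}

\begin{thm}\label{thm:ex}
Assume {\bf A0}--{\bf A4} and let $T>0$. Then \eqref{sys}--\eqref{bc} has a weak solution such that
\begin{equation}\label{energy}
E(U(t))+\int_0^t\!\!\int_\Omega\big(\nu|\nabla\bv|^2+\gamma|\bM|^2+b(\phi)|\nabla\mu|^2\big)\le E(U_0)\qquad\forall\,t\in[0,T].
\end{equation}
Moreover, there is $K\in L^2(0,T)$ with $K\ge1$ such that, for a.e.\ $t$ and all $\alpha\ge6$,
\begin{equation}\label{exp}
\int_\Omega \exp\big(|U|^2/K\big)\le C,\qquad \int_\Omega|U|^\alpha\le C_\alpha K^{(\alpha-6)/2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:reg}
Assume {\bf A0}--{\bf A4} and consider a weak solution satisfying \eqref{exp}. Let $\psi=\psi_++\psi_-$ with $\psi_+$ convex and $\psi_-\in C^1(\R)$; the choice $\psi_+=0$ is allowed in the regular case. Suppose that for every $\eps>0$
\begin{equation}\label{gauss}
|\psi_-'(r)|+|Dw(r,\bT)|\le C_\eps\, e^{\eps(r^2+|\bT|^2)}\qquad\forall\, r\in\R,\ \bT\in\R^{3\times3}.
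\end{equation}
\begin{itemize}
\item[(i)] For a.e.\ $t$ we have $U(t)\in H^2$ and $DW(U(t)),\partial_t\bF(t)\in L^2$. Moreover, \eqref{W1} holds for all $\bu\in H^1_{0,\diver}$ and \eqref{W4} for all $Z\in H^1$.
\item[(ii)] If \eqref{growth} holds with some $p\in[1,\infty)$, then $\bF\in L^{4/\max(2,p-4)}(0,T;H^2)$. If $p\le6$, then
\[
\bF\in L^2(0,T;H^2),\qquad \partial_t\bF\in L^{4/3}(0,T;L^2).
\]
\item[(iii)] If \eqref{growth} holds with some $p\in[1,\infty)$ and $|\psi_-''(r)|\le C(1+|r|^q)$ with $q\in[0,4)$, then $\phi\in L^{4/\max(1,p-3)}(0,T;H^2)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\psi=0$ and $\phi_0=0$.
\begin{itemize}
\item[(i)] For every $p>6$ there are a smooth bounded $w=w(\bF)$ satisfying \eqref{growth} and a datum $\bF_0\in H^1$ such that no weak solution, on any interval $(0,T)$, satisfies $\bF\in L^2(0,T;H^2)$.
\item[(ii)] Let $\Omega$ be the unit ball and $\kappa>2$. There are a bounded $w=w(\bF)$ of class $C^1$ with $|Dw(\bT)|\le C\exp(C|\bT|^\kappa)$ and a stationary weak solution satisfying \eqref{energy} and \eqref{exp} such that $\bF$ is unbounded. In particular, $\bF\notin H^2$.
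\end{itemize}
\end{thm}

\begin{rem}
Part (i) of Theorem \ref{thm:reg} is the weak formulation of \cite{ACGR}. For finite energy data, Theorems \ref{thm:ex} and \ref{thm:reg} therefore give the whole conclusion of \cite[Theorem 3.1]{ACGR} for $1\le p\le6$, with no bound on $\psi_+$. Finite initial energy is not listed among the hypotheses there, but it is used in the first a priori estimate. Theorem \ref{thm:sharp}(i) shows that the same conclusion is false for every $p>6$.
\end{rem}

\begin{rem}
Theorem \ref{thm:reg}(i) covers Ogden energies with arbitrarily large exponents and the Flory--Huggins potential. It also covers the shape memory energy simulated in \cite[Section 6]{ACGR}, which violates \eqref{growth} because it is unbounded in $\phi$. Theorem \ref{thm:ex} covers in addition exponential laws such as $w=\exp(|\bF^T\bF-\bI|^2)$.
\end{rem}

\subsection{Preliminary lemmas}
We use the following case of the weighted Calder\'on--Zygmund theorem \cite{CF}.

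\begin{lem}\label{lem:CF}
Let $\rho$ be a positive continuous function on $\R^3$ with $|B|^{-1}\int_B\rho\le C_0\inf_B\rho$ for all balls $B$. Let $\mathcal T_{ij}$ be the Fourier multiplier with symbol $\xi_i\xi_j/|\xi|^2$. Then $\int|\mathcal T_{ij}f|^2\rho\le C(C_0)\int|f|^2\rho$ for all $f\in L^2(\R^3)$.
\end{lem}

The next lemma produces a map that is close to the identity and yet shrinks all area elements by a fixed factor where a given $H^1$ function is large.

\begin{lem}\label{lem:contr}
Let $\delta\in(0,1)$. Let $y\ge0$ be a continuous function in $H^1(\R^3)$, supported in the ball $B_\varrho$, with $\|\nabla y\|_{L^2}\le A$. Then there is a smooth diffeomorphism $\Phi$ of $\R^3$ such that $\nabla\Phi$ is symmetric, $\frac12\bI\le\nabla\Phi\le\bI$, $\nabla\Phi\to\bI$ at infinity, and
\begin{gather}
|\cof\nabla\Phi|_{op}\le\tfrac78\quad\text{on }\{y\ge2^{1/\delta}\},\label{c1}\\
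\|\Phi-\mathrm{id}\|_{L^\infty(\R^3)}+\|(1+y)\nabla^2\Phi\|_{L^2(\R^3)}\le C(\varrho)A\delta.\label{c2}
\end{gather}
\end{lem}

\begin{pf}
\emph{Step 1: a superharmonic majorant.} Let $\Gamma(x)=1/(4\pi|x|)$. Let $H_0$ minimize $\|\nabla f\|_{L^2}$ among all $f\in L^6(\R^3)$ with $\nabla f\in L^2$ and $f\ge y$ a.e.\ in $B_\varrho$. Then $\|\nabla H_0\|_{L^2}\le A$, and $\sigma_0:=-\Delta H_0$ is a nonnegative measure supported in $\overline{B_\varrho}$. Testing with a fixed cut-off function gives $\sigma_0(\R^3)\le C(\varrho)A$. The entire harmonic function $H_0-\Gamma*\sigma_0$ is in $L^6$ near infinity, so it vanishes. Hence $H_0\ge0$, and $H_0\ge y$ a.e.\ in $\R^3$. Since $y$ is uniformly continuous, a fine enough mollification gives $H=\Gamma*\sigma$ with
\[
0\le\sigma\in C_c^\infty(\R^3),\qquad\textstyle\int\sigma\le C(\varrho)A,\qquad\|\nabla H\|_{L^2}\le A,\qquad 1+H\ge y.
\]
For every ball $B$ and every $z\in\R^3$ we have
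\[
\Big(\frac1{|B|}\int_B\Gamma(x-z)^2dx\Big)^{1/2}\le C\inf_{x\in B}\Gamma(x-z),
\]
as one sees by distinguishing whether or not $z$ lies in the doubled ball. By Minkowski's inequality, $\rho:=(1+H)^2$ satisfies the hypothesis of Lemma \ref{lem:CF} with an absolute constant $C_0$.

\emph{Step 2: the map.} Set $V:=1-(1+H)^{-\delta}\in[0,1)$. Then $V\ge\frac12$ on $\{y\ge2^{1/\delta}\}$, and
\[
m:=-\Delta V=\delta(1+H)^{-1-\delta}\sigma+\delta(1+\delta)(1+H)^{-2-\delta}|\nabla H|^2\ge0 .
\]
The function $m$ and its derivatives are $O(|x|^{-4})$, and $V\to0$ at infinity. Thus $V=\Gamma*m$, and the divergence theorem on large balls gives $\int m=\delta\int\sigma$. Define
\[
\Phi(x):=x-\frac1{8\pi}\int_{\R^3}\frac{x-z}{|x-z|}\,m(z)\,dz .
\]
This map is smooth, $|\Phi(x)-x|\le C(\varrho)A\delta$, and $\nabla\Phi=\bI-\bS$ with
\[
\bS(x)=\frac1{8\pi}\int_{\R^3}\Big(\bI-\frac{(x-z)\otimes(x-z)}{|x-z|^2}\Big)\frac{m(z)}{|x-z|}\,dz .
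\]
Hence $\bS$ is symmetric, $0\le\bS\le\frac V2\bI$ and $\operatorname{tr}\bS=V$. This gives the stated properties of $\nabla\Phi$. In particular $\Phi$ is strongly monotone, so it is a diffeomorphism.

The eigenvalues $s_1,s_2,s_3$ of $\bS$ lie in $[0,V/2]$ and add up to $V$. So $s_i+s_j\ge V/2$ for $i\ne j$, and the eigenvalues of $\cof\nabla\Phi$ satisfy
\[
0\le(1-s_i)(1-s_j)\le1-\max(s_i,s_j)\le1-V/4 .
\]
This proves \eqref{c1}.

\emph{Step 3: the weighted bound.} We have $|\nabla^2\Phi|\le C|\cdot|^{-2}*m$, which is in $L^2(\R^3)$ because $m\in L^{6/5}(\R^3)$. Since $\Delta\Phi=-\nabla V$, it follows that $\partial_j\partial_k\Phi_i=-\mathcal T_{ij}\partial_kV$. Lemma \ref{lem:CF} yields
\[
\int(1+H)^2|\nabla^2\Phi|^2\le C\int(1+H)^2|\nabla V|^2\le C\delta^2\int|\nabla H|^2\le C\delta^2A^2 .
\]
As $1+y\le2(1+H)$, this completes the proof of \eqref{c2}.
\end{pf}

Iterating this construction gives the divergence-free cut-off. The essential point is that $R$ does not depend on $Y$.

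\begin{lem}\label{lem:cut}
Let $\bu\in\mathcal V$ and $L,\eps>0$. There is $R>0$ with the following property. For every $Y\in C^0(\overline\Omega;\R^{10})$ with $\|Y\|_{H^1}\le L$ there is $\tu\in\mathcal V$ such that
\begin{equation}\label{cut}
\|\tu\|_{L^\infty}\le\|\bu\|_{L^\infty},\qquad|\tu|\le\eps\ \text{ on }\{|Y|\ge R\},\qquad\big\|(1+|Y|)\nabla(\tu-\bu)\big\|\le\eps .
\end{equation}
\end{lem}

\begin{pf}
Fix $N\ge1$ with $(7/8)^N\|\bu\|_{L^\infty}\le\eps$. Below, constants depend on $N,L,\Omega,\bu$, but not on $Y$ or on the small parameter $\delta$. Extend $|Y|$ to a continuous function $y_0\ge0$, supported in a fixed ball $B_\varrho$, with $\|\nabla y_0\|_{L^2}\le C$. For $k=1,\dots,N$, let $\Phi_k$ be the map given by Lemma \ref{lem:contr} for $y_{k-1}$, and set
\[
y_k:=y_{k-1}\circ\Phi_k^{-1},\qquad\Psi_k:=\Phi_k\circ\Psi_{k-1},\qquad\Psi_0:=\mathrm{id}.
\]
Then $y_k\circ\Psi_k=y_0$ and $\|\nabla y_k\|_{L^2}\le2\|\nabla y_{k-1}\|_{L^2}$. For small $\delta$, the support of $y_k$ lies in $B_{\varrho+k}$. So the right-hand side of \eqref{c2} is at most $C\delta$ at every step.

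Put $\Psi:=\Psi_N$ and $R:=2^{1/\delta}$. The cofactor is multiplicative, so the chain rule and \eqref{c1} give
\[
|\cof\nabla\Psi|_{op}\le1\ \text{ in }\R^3,\qquad|\cof\nabla\Psi|_{op}\le(7/8)^N\ \text{ on }\{y_0\ge R\}.
\]
The chain rule also gives $|\nabla^2\Psi|\le C\sum_k|\nabla^2\Phi_k|\circ\Psi_{k-1}$. Since $\det\nabla\Psi_{k-1}\ge8^{-N}$, a change of variables and \eqref{c2} yield
\begin{equation}\label{Psi}
\|\Psi-\mathrm{id}\|_{L^\infty}+\|(1+y_0)\nabla^2\Psi\|_{L^2}+\|\nabla\Psi-\bI\|_{L^6}\le C\delta .
\end{equation}
The last term is bounded by Sobolev's inequality, because $\nabla\Psi\to\bI$ at infinity.

Now define $\tu:=(\cof\nabla\Psi)^T(\bu\circ\Psi)$. By Piola's identity, $\diver\tu=(\det\nabla\Psi)(\diver\bu)\circ\Psi=0$. For small $\delta$, \eqref{Psi} shows that $\tu$ has compact support in $\Omega$. The first two claims in \eqref{cut} follow from the cofactor bounds. Finally,
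\[
|\nabla(\tu-\bu)|\le C\big(|\nabla^2\Psi|+|\nabla\Psi-\bI|+|\Psi-\mathrm{id}|\big).
\]
With \eqref{Psi} and $\|Y\|_{L^3}\le C$, this gives $\|(1+|Y|)\nabla(\tu-\bu)\|\le C\delta$. It remains to take $\delta$ small.
\end{pf}

The second tool is an elliptic estimate. Its proof combines the monotonicity formula, a reflection at the boundary as in \cite{GJ}, and Hedberg's splitting argument \cite{Hedberg}.

\begin{lem}\label{lem:exp}
Let $W\in C^1(\R^{10})$ be any nonnegative function. Let $U\in H^2(\Omega;\R^{10})$ satisfy $[\nabla U]\bn=0$ on $\partial\Omega$ and $\|U\|_{H^1}+\int_\Omega W(U)\le L$. Set $G:=-\Delta U+DW(U)$. Then \eqref{exp} holds with $K=C_*(1+\|G\|)$, where $C_*\ge1$, $C$ and $C_\alpha$ depend only on $\Omega$, $L$ and $\alpha$.
\end{lem}

\begin{pf}
Set $\Lambda:=1+\|G\|$. Fix $a\in\Omega$ and write $\bom:=(x-a)/|x-a|$ and $\partial_{\bom}:=\bom\cdot\nabla$.

\emph{Step 1.} We claim that
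\begin{equation}\label{mor}
\int_\Omega\frac{|\partial_{\bom}U|^2}{|x-a|}\,dx\le C\Lambda .
\end{equation}
Let $e:=\frac12|\nabla U|^2+W(U)$ and $\Sigma_{jk}:=e\,\delta_{jk}-\partial_jU\cdot\partial_kU$. Then $\bSi\in W^{1,3/2}$, $|\bSi|\le Ce$, $\sum_j\partial_j\Sigma_{jk}=G\cdot\partial_kU$, and $\bSi\bn=e\bn$ on $\partial\Omega$. So every $\bxi\in H^1\cap L^\infty$ that is tangent to $\partial\Omega$ satisfies
\begin{equation}\label{inner}
\int_\Omega\bSi:\nabla\bxi=-\int_\Omega G\cdot(\bxi\cdot\nabla)U\le C\Lambda\|\bxi\|_{L^\infty}.
\end{equation}
For every unit vector $\be$,
\begin{equation}\label{pos}
\bSi:(\bI-\be\otimes\be)=2W(U)+|(\be\cdot\nabla)U|^2\ge|(\be\cdot\nabla)U|^2 .
\end{equation}
The field $\bX_c(x):=(x-c)/|x-c|$ has gradient $(\bI-\bX_c\otimes\bX_c)/|x-c|$, so \eqref{pos} applies to it.

Let $r_0>0$ be small, depending only on $\Omega$, and let $d:=\operatorname{dist}(a,\partial\Omega)$. If $d\ge r_0$, take $\bxi=\zeta\bX_a$, where $\zeta$ is a cut-off supported in $B_{r_0}(a)$ and equal to $1$ on $B_{r_0/2}(a)$. Then \eqref{inner} and \eqref{pos} give \eqref{mor}.

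If $d<r_0$, choose coordinates in which a nearest boundary point is the origin, $a=d\be_3$, and $\Omega$ coincides in $B_{4r_0}$ with $\{x_3>\varphi(x')\}$. Here $\varphi(0)=0$, $\nabla\varphi(0)=0$, $|\nabla\varphi|\le\frac12$ and $|\nabla^2\varphi|\le C$. Put $\Theta(x):=x-\varphi(x')\be_3$ and
\[
\bxi:=\zeta\,(\nabla\Theta)^{-1}\big(\bX_a+\bX_{-a}\big)\circ\Theta ,
\]
with $\zeta$ as before. This field is tangent to $\partial\Omega$, because the third component of $\bX_a+\bX_{-a}$ vanishes on $\{x_3=0\}$. Since $|x'|\le|x-a|$, in $\Omega\cap B_{r_0}(a)$ we have
\begin{gather*}
|\nabla\Theta-\bI|\le C|x-a|,\qquad|\Theta(x)-x|\le\min\{C|x-a|^2,\tfrac12|x-a|\},\\
|\Theta(x)+a|\ge|\Theta(x)-a|\ge\tfrac12|x-a| .
\end{gather*}
Therefore $\nabla\bxi=\zeta\nabla\bX_a+\zeta(\nabla\bX_{-a})\circ\Theta+O(1)$. By \eqref{pos},
\[
\bSi:\nabla\bxi\ge\zeta\frac{|\partial_{\bom}U|^2}{|x-a|}-Ce,
\]
and \eqref{inner} gives \eqref{mor} again.

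\emph{Step 2.} There is a finite cone $\mathcal C$, with vertex at the origin and of size independent of $a$, such that $a+\mathcal C\subset\Omega$. For $0<r\le1$, let $m(r)$ be the mean of $U$ over $\mathcal C_r:=a+r\mathcal C$. Then $m(0+)=U(a)$, $|m(r)|\le Cr^{-1/2}\|U\|_{L^6}$, and
\[
|m'(r)|\le Cr^{-3}\int_{\mathcal C_r}|\partial_{\bom}U|\le C\mathcal M(a),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal function of $|\nabla U|1_\Omega$. Recall that $\|\mathcal M\|\le C$. By the Cauchy--Schwarz inequality, Fubini's theorem and \eqref{mor},
\[
\int_0^1r|m'(r)|^2dr\le C\int_0^1r^{-2}\int_{\mathcal C_r}|\partial_{\bom}U|^2\,dx\,dr\le C\Lambda .
\]
Set $N(a):=\max\{1,\Lambda^{-3/2}\mathcal M(a)\}$ and $r_1:=1/(\Lambda N(a))$. We integrate $m'$ over $(0,r_1)$ with the pointwise bound and over $(r_1,1/\Lambda)$ with the integral bound. This gives
\[
|U(a)|\le|m(1/\Lambda)|+Cr_1\mathcal M(a)+C\sqrt{\Lambda\log N(a)},
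\qquad\text{hence}\qquad |U|^2\le C_*\Lambda(1+\log N).
\]
Thus $\exp(|U|^2/K)\le3(1+\mathcal M)$, which proves the first bound in \eqref{exp}. For the second, $|U|^\alpha\le K^{(\alpha-6)/2}|U|^6$ on $\{N=1\}$, while
\[
|U|^\alpha\le C_\alpha\Lambda^{\alpha/2}N^2=C_\alpha\Lambda^{(\alpha-6)/2}\mathcal M^2\quad\text{on }\{N>1\}.
\]
Both right-hand sides have integral at most $C_\alpha K^{(\alpha-6)/2}$.
\end{pf}

\section{Existence of a global weak solution}
In this section we prove Theorem \ref{thm:ex}. In the regular case we set $\widehat W:=W$ and $\beta_n:=0$.

In the singular case we move an affine function into $\psi_-$ so that $\psi_+(0)=\psi_+'(0)=0$, and we modify $\psi_-$ outside $[-1,1]$ so that it is bounded. We then set $\widehat W:=\psi_-+w$ and
\[
\beta_n(r):=\max\{-n,\min\{\psi_+'(r),n\}\}\ \text{ for }|r|<1,\qquad\beta_n(r):=n\operatorname{sign}r\ \text{ for }|r|\ge1 .
\]

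In both cases we add a constant so that $\widehat W\ge0$. Fix a $C^1$ function $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define
\[
W_n(U):=\eta(|U|/n)\,\widehat W(U)+\int_0^\phi\beta_n(r)\,dr .
\]
Then $W_n$ is $C^1$ with bounded gradient and $0\le W_n\le W$. By monotonicity of the last term in $n$,
\begin{equation}\label{liminf}
W(Y)\le\liminf_{n\to\infty}W_n(Y_n)\qquad\text{whenever }Y_n\to Y\text{ in }\R^{10}.
\end{equation}

\subsection{Faedo--Galerkin approximation of the truncated system}
The next lemma is essentially contained in \cite[Section 4]{ACGR}. We include the proof because we need the energy inequality.

\begin{lem}\label{lem:gal}
For every $n$, the system with $W_n$ in place of $W$ has a weak solution $(\bv_n,\bF_n,\bM_n,\phi_n,\mu_n)$ that satisfies the corresponding inequality \eqref{energy}. It satisfies $U_n\in L^2(0,T;H^2)$, $[\nabla U_n]\bn=0$ and
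\begin{equation}\label{elln}
-\Delta U_n+DW_n(U_n)=G_n\quad\text{a.e.\ in }\Omega_T .
\end{equation}
Moreover, $\bar\phi_n(t)=\bar\phi_0$ and, with $C$ independent of $n$,
\begin{equation}\label{bounds}
\begin{split}
&\|U_n\|_{L^\infty(0,T;H^1)}+\|W_n(U_n)\|_{L^\infty(0,T;L^1)}+\|\bv_n\|_{L^2(0,T;H^1)}\\
&\qquad+\|\bM_n\|_{L^2(\Omega_T)}+\|\nabla\mu_n\|_{L^2(\Omega_T)}+\|\partial_tU_n\|_{L^2(0,T;(H^1)')}\le C .
\end{split}
\end{equation}
\end{lem}

\begin{pf}
Let $P_m$ be the $L^2$ projection onto the first $m$ eigenfunctions of the Neumann Laplacian. It is bounded on $H^1$ uniformly in $m$. We seek $U$ with components in its range, with $U(0)=P_mU_0$ and $G=-\Delta U+P_mDW_n(U)$. We seek $\bv$ in the span of the first $m$ elements of a sequence in $\mathcal V$ that is dense in $H^1_{0,\diver}$. We project \eqref{W1}--\eqref{W3} onto these spaces. The first equation determines $\bv$ as a continuous function of $U$, so Peano's theorem gives a local solution.

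Testing with $\bv$, $\bM$ and $\mu$ gives \eqref{energy} as an equality, for the potential $W_n$ and the datum $P_mU_0$. Its right-hand side converges as $m\to\infty$ to a number not exceeding $E(U_0)$, because $W_n$ is Lipschitz. Testing with constants shows that $\bar\phi$ is conserved and that
\[
\Big|\frac d{dt}\int_\Omega\bF\Big|=\Big|\int_\Omega(\nabla\bv)(\bF-\bar\bF)-\gamma\int_\Omega\bM\Big|\le C\big(\|\nabla\bv\|\,\|\nabla\bF\|+\|\bM\|\big).
\]
Hence the solution is global and, for $m$ large, the first five terms in \eqref{bounds} are bounded. The terms $(\bv\cdot\nabla)U$ and $(\nabla\bv)\bF$ are then bounded in $L^2(0,T;L^{3/2})$. Since $L^{3/2}\subset(H^1)'$, this bounds $\partial_tU$.

As $DW_n$ is bounded, we also have $|\bar\mu|\le C(n)$ and $\|\Delta U\|\le\|G\|+C(n)$. By the Aubin--Lions lemma \cite{Simon}, along a subsequence $m\to\infty$ the functions $U$ converge strongly in $C^0([0,T];L^2)\cap L^2(0,T;H^1)$ and a.e. The functions $\bv,\bM,\mu$ converge weakly. Each nonlinear term contains at most one weakly convergent factor, so we can pass to the limit for fixed test functions in the Galerkin spaces. These are dense, and since $U_n(t)\in H^2$, \eqref{W1} extends to all of $H^1_{0,\diver}$. The inequalities follow by lower semicontinuity.
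\end{pf}

\subsection{A priori estimates for the chemical potential}
Write $\hat g:=\partial_\phi\widehat W$. If $r\in H^1$ vanishes on $\{|U_n|>R\}$ and $n>R$, the first component of \eqref{elln} gives
\begin{equation}\label{first}
(\nabla\phi_n,\nabla r)+\big(\beta_n(\phi_n)+\hat g(U_n),r\big)=(\mu_n,r).
\end{equation}

\begin{lem}\label{lem:mu}
For $n$ large, $\mu_n$ is bounded in $L^2(0,T;H^1)$.
\end{lem}

\begin{pf}
Let $\eta_n:=\chi_k(|U_n|)$. By \eqref{bounds}, $\int_\Omega(1-\eta_n)(1+|\phi_n|)\le C/k$. We fix $k$ so large that $\int_\Omega\eta_n\ge|\Omega|/2$. In the singular case we also take $k$ so large that $c_n:=\int_\Omega\eta_n\phi_n/\int_\Omega\eta_n$ satisfies $|c_n|\le c_*<1$ for all $n$ and $t$. Let $n>k^2$. We claim that
\begin{equation}\label{betaL1}
\int_\Omega\eta_n|\beta_n(\phi_n)|\le C(1+\|\nabla\mu_n\|).
\end{equation}
This is trivial in the regular case. In the singular case we localize the argument of \cite{KNP}. For all $r\in\R$,
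\[
\beta_n(r)(r-c_n)\ge\tfrac{1-c_*}2|\beta_n(r)|-C,
\]
as one checks separately for $|r|\ge\frac{1+c_*}2$ and $|r|<\frac{1+c_*}2$. The function $\eta_n(\phi_n-c_n)$ has zero mean and is bounded in $H^1\cap L^\infty$, and $\hat g(U_n)$ is bounded where it does not vanish. Using it in \eqref{first}, together with the Poincar\'e--Wirtinger inequality, gives \eqref{betaL1}.

Now take $r=\eta_n$ in \eqref{first}:
\[
\bar\mu_n\int_\Omega\eta_n=(\nabla\phi_n,\nabla\eta_n)+\big(\beta_n(\phi_n)+\hat g(U_n),\eta_n\big)-(\mu_n-\bar\mu_n,\eta_n).
\]
Hence $|\bar\mu_n|\le C(1+\|\nabla\mu_n\|)$, and \eqref{bounds} concludes the proof.
\end{pf}

\subsection{Passage to the limit in the transport and constitutive equations}
By \eqref{bounds}, Lemma \ref{lem:mu} and the Aubin--Lions lemma, along a subsequence
\begin{equation}\label{conv}
\begin{split}
&U_n\to U\ \text{ in }C^0([0,T];L^2),\ \text{ a.e.\ in }\Omega_T,\ \text{ and weakly$^*$ in }L^\infty(0,T;H^1),\\
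&\bv_n\rightharpoonup\bv,\ \ \mu_n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1),\qquad\bM_n\rightharpoonup\bM\ \text{ in }L^2(\Omega_T).
\end{split}
\end{equation}
Writing $(\bv_n\cdot\nabla)U_n=\diver(U_n\otimes\bv_n)$, we pass to the limit in \eqref{W2} and \eqref{W3}. These equations give the stated regularity of the time derivatives. The initial condition is preserved. Inequality \eqref{energy} follows from \eqref{liminf}, Fatou's lemma and the weak convergence of $\sqrt{b(\phi_n)}\nabla\mu_n$ to $\sqrt{b(\phi)}\nabla\mu$.

Set $K(t):=C_*(1+\liminf_n\|G_n(t)\|)$. By Fatou's lemma, $K\in L^2(0,T)$. For a.e.\ $t$ we apply Lemma \ref{lem:exp} to $U_n(t)$ and $W_n$, along a subsequence that realizes the lower limit and converges a.e.\ in $\Omega$. Fatou's lemma then gives \eqref{exp}.

\begin{lem}\label{lem:DW}
In the singular case $|\phi|<1$ a.e. In both cases, for every $R$,
\begin{equation}\label{DW}
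\chi_R(|U_n|)DW_n(U_n)\to\chi_R(|U|)DW(U)\quad\text{in }L^1(\Omega_T).
\end{equation}
\end{lem}

\begin{pf}
The part involving $\widehat W$ converges by dominated convergence, so only $\beta_n(\phi_n)$ in the singular case needs an argument. Let
\[
A_n(R,j):=\{(x,t):\ |U_n|\le R,\ |\phi_n|\ge1-1/j\}.
\]
For $j\ge2$, let $\tau_j$ be the odd, nondecreasing, piecewise linear function equal to $0$ on $[0,1-2/j]$ and to $1$ on $[1-1/j,\infty)$. Take $r=\chi_R(|U_n|)\tau_j(\phi_n)$ in \eqref{first} and integrate in time. By \eqref{chi}, $\nabla\phi_n\cdot\nabla r\ge-|\nabla U_n|^2/R$. So for $n>R^2$,
\begin{equation}\label{equi}
\int_{A_n(R,j)}|\beta_n(\phi_n)|\le\int_{A_n(R^2,j/2)}\big(|\mu_n|+C(R)\big)+\frac CR\le C(R)\,|A_n(R^2,j/2)|^{1/2}+\frac CR .
\end{equation}
The choice $j=2$ shows that $\beta_n(\phi_n)$ is bounded in $L^1(\{|U_n|\le R\})$ for each $R$. Since $|\psi_+'|\to\infty$ at $\pm1$, we get
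\[
\lim_{j\to\infty}\limsup_{n\to\infty}|A_n(R,j)|=0\quad\text{for each }R.
\]
By Fatou's lemma $|\phi|<1$ a.e., and therefore $\beta_n(\phi_n)\to\psi_+'(\phi)$ a.e.

Now let $n\to\infty$, then $j\to\infty$, and then $R\to\infty$ in \eqref{equi}. For each fixed $k$ this gives
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\int_{A_n(k,j)}|\beta_n(\phi_n)|=0 .
\]
On $\{|\phi_n|<1-1/j\}$ the functions $\beta_n(\phi_n)$ are bounded uniformly in $n$. Hence $\chi_R(|U_n|)\beta_n(\phi_n)$ is equi-integrable, and Vitali's theorem applies.
\end{pf}

We now prove \eqref{W4}. Test \eqref{elln} with $\vartheta\chi_R(|U_n|)Z$, where $\vartheta\in L^\infty(0,T)$ and $Z\in C^1(\overline\Omega)$. By \eqref{chi}, the term containing $\chi_R'$ is at most $CR^{-1}\|\vartheta\|_{L^1}\|Z\|_{L^\infty}$. The other terms converge by \eqref{conv} and \eqref{DW}. Since $\vartheta$ is arbitrary and $C^1(\overline\Omega)$ is separable, for a.e.\ $t$ and all $R$ and $Z$,
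\[
\Big|\int_\Omega\chi_R(|U|)\big(\nabla U:\nabla Z+(DW(U)-G)\cdot Z\big)\Big|\le\frac CR\|Z\|_{L^\infty}.
\]
By approximation this extends to $Z\in H^1\cap L^\infty$. If $Z$ vanishes a.e.\ on $\{|U(t)|>k\}$, so does $\nabla Z$, and the factor $\chi_R(|U|)$ can be dropped for $R\ge k$. Letting $R\to\infty$ gives \eqref{W4}.

The next lemma locates the possible concentrations. For related truncation arguments for elliptic systems see \cite{DM}.

\begin{lem}\label{lem:strong}
For every $k>0$, $\displaystyle\lim_{n\to\infty}\int_{\Omega_T\cap\{|U_n|\le k\}}|\nabla(U_n-U)|^2=0$.
\end{lem}

\begin{pf}
Test \eqref{elln} with $\chi_R(|U_n|)U_n$ and \eqref{W4} with $\chi_R(|U|)U$, and integrate in time. By \eqref{chi}, the terms containing $\chi_R'$ are at most $C/\log R$. By \eqref{conv} and \eqref{DW},
\[
\int_{\Omega_T}\chi_R(|U_n|)\big(G_n-DW_n(U_n)\big)\cdot U_n\to\int_{\Omega_T}\chi_R(|U|)\big(G-DW(U)\big)\cdot U .
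\]
Therefore
\[
\limsup_{n\to\infty}\int_{\Omega_T}\chi_R(|U_n|)|\nabla U_n|^2\le\int_{\Omega_T}\chi_R(|U|)|\nabla U|^2+\frac C{\log R}.
\]
Since $\chi_R(|U_n|)\nabla U\to\chi_R(|U|)\nabla U$ strongly in $L^2(\Omega_T)$, expanding the square gives
\[
\limsup_{n\to\infty}\int_{\Omega_T}\chi_R(|U_n|)|\nabla(U_n-U)|^2\le\frac C{\log R}.
\]
For $R\ge k$ this integral dominates the one in the statement. Let $R\to\infty$.
\end{pf}

\subsection{Passage to the limit in the momentum equation}
Fix $\bu\in\mathcal V$ and set
\[
\mathcal R_n(t):=\nu(\nabla\bv_n,\nabla\bu)-\int_\Omega\Big(\mu_n\nabla\phi_n\cdot\bu-\bM_n\bF_n^T:\nabla\bu+\bM_n:(\bu\cdot\nabla)\bF\Big).
\]
Note that the last term contains the limit $\bF$. We have $\int_\Omega\mu_n\nabla\phi_n\cdot\bu=-\int_\Omega\phi_n\nabla\mu_n\cdot\bu$. So by \eqref{conv}, $\mathcal R_n$ converges weakly in $L^1(0,T)$ to the difference of the two sides of \eqref{W1}. It suffices to show that $\mathcal R_n\to0$ in $L^1(0,T)$.

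Let $\eps\in(0,1)$, and let $R$ be given by Lemma \ref{lem:cut}, with $L$ the bound in \eqref{bounds}. For each $n$ and a.e.\ $t$, the function $Y=U_n(t)\in H^2$ is continuous on $\overline\Omega$, and the lemma provides a field $\tu$. We subtract from $\mathcal R_n(t)$ the approximate momentum equation at time $t$, tested with $\tu$:
\begin{align*}
\mathcal R_n(t)={}&\nu\big(\nabla\bv_n,\nabla(\bu-\tu)\big)-\int_\Omega\mu_n\nabla\phi_n\cdot(\bu-\tu)+\int_\Omega\bM_n\bF_n^T:\nabla(\bu-\tu)\\
&+\big(\bM_n,(\tu\cdot\nabla)(\bF_n-\bF)\big)+\big(\bM_n,((\tu-\bu)\cdot\nabla)\bF\big).
\end{align*}
By the weighted bound in \eqref{cut}, the first line is at most $C\eps\mathcal D_n(t)$, where
\[
\mathcal D_n:=\|\nabla\bv_n\|+\|\mu_n\|_{H^1}+\|\bM_n\|
\]
is bounded in $L^2(0,T)$. For the second line we use \eqref{cut} again, splitting $\Omega$ according to the size of $|U_n|$ and of $|\nabla\bF|$ respectively:
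\begin{align*}
\|(\tu\cdot\nabla)(\bF_n-\bF)\|&\le C\eps+C\big\|1_{\{|U_n|\le R\}}\nabla(\bF_n-\bF)\big\|,\\
\|((\tu-\bu)\cdot\nabla)\bF\|&\le C\eps\cdot\eps^{-1/2}+C\big\|1_{\{|\nabla\bF|>\eps^{-1/2}\}}\nabla\bF\big\| .
\end{align*}
The resulting bound for $|\mathcal R_n(t)|$ no longer involves $\tu$, so no measurable selection is needed. Integrating in time and using Lemma \ref{lem:strong}, we obtain
\[
\limsup_{n\to\infty}\|\mathcal R_n\|_{L^1(0,T)}\le C\sqrt\eps+C\big\|1_{\{|\nabla\bF|>\eps^{-1/2}\}}\nabla\bF\big\|_{L^2(\Omega_T)} .
\]
The right-hand side tends to $0$ with $\eps$. Hence \eqref{W1} holds for a.e.\ $t$. The exceptional set can be taken independent of $\bu$, because $\mathcal V$ is separable in the $C^1$ norm. This completes the proof of Theorem \ref{thm:ex}.\hfill$\Box$

\section{Higher order regularity}
We prove Theorem \ref{thm:reg}, arguing at a fixed time outside a null set.

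\medskip\noindent\emph{Proof of (i).} We may assume that $\beta:=\psi_+'$ vanishes at $0$. By \eqref{exp} and \eqref{gauss}, with $\eps$ chosen small in terms of $K(t)$, both $\partial_{\bF}w(\phi,\bF)$ and
\[
f:=\mu-\psi_-'(\phi)-\partial_\phi w(\phi,\bF)
\]
belong to $L^2(\Omega)$. Let $\tau_j$ be the Yosida approximation of $\beta$ with parameter $1/j$, truncated at $\pm j$. These functions are bounded, Lipschitz and nondecreasing, with $\tau_j^2\le\tau_j\beta$ and $\tau_j\to\beta$ pointwise. Testing \eqref{W4} with $Z=(\chi_R(|U|)\tau_j(\phi),\mathbf 0)$ gives
\[
\int_\Omega\chi_R(|U|)\tau_j(\phi)^2\le\|f\|\,\|\tau_j(\phi)\|+\frac{Cj}R .
\]
Letting $R\to\infty$ and then $j\to\infty$, we find $\|\beta(\phi)\|\le\|f\|$. Thus $DW(U)\in L^2$. By Remark \ref{rem:ren} and density, \eqref{W4} holds for all $Z\in H^1$. Elliptic regularity for the Neumann problem gives $U\in H^2$.

Agmon's inequality and interpolation now give $\|\bF\|_{L^\infty}+\|\nabla\bF\|_{L^3}\le C\|\bF\|_{H^2}^{1/2}$. So \eqref{W1} extends to $H^1_{0,\diver}$ by continuity, and \eqref{W2} yields
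\begin{equation}\label{dtF}
\|\partial_t\bF\|\le C\|\nabla\bv\|\,\|\bF\|_{H^2}^{1/2}+\gamma\|\bM\| .
\end{equation}

\medskip\noindent\emph{Proof of (ii).} By \eqref{growth} and \eqref{exp} with $\alpha=\max(6,2p-2)$,
\[
\|\bF\|_{H^2}\le C\big(1+\|\bM\|+\|\partial_{\bF}w(\phi,\bF)\|\big)\le C\big(\|\bM\|+K^{\max(0,p-4)/2}\big).
\]
Since $\|\bM\|$ and $K$ are in $L^2(0,T)$, the first claim follows. For $p\le6$ the exponent equals $2$, and \eqref{dtF} gives $\partial_t\bF\in L^{4/3}(0,T;L^2)$.

\medskip\noindent\emph{Proof of (iii).} We follow \cite{ACGR} and multiply \eqref{sys}$_5$ by $-\Delta\phi$. We have $(\beta(\phi),-\Delta\phi)=\lim_j(\tau_j(\phi),-\Delta\phi)\ge0$. Hence
\[
\|\Delta\phi\|^2\le\|\nabla\mu\|\,\|\nabla\phi\|+C\big(1+\|\phi\|_{L^\infty}^q\big)\|\nabla\phi\|^2+\|\partial_\phi w(\phi,\bF)\|\,\|\Delta\phi\| .
\]
By Agmon's inequality $\|\phi\|_{L^\infty}^q\le C(1+\|\Delta\phi\|^{q/2})$, which can be absorbed because $q<4$. Using \eqref{growth} and \eqref{exp} with $\alpha=\max(6,2p)$, we conclude that
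\[
\|\Delta\phi\|^2\le C\big(\|\nabla\mu\|+K^{\max(0,p-3)}\big).
\]
The right-hand side is in $L^{2/\max(1,p-3)}(0,T)$, which proves the claim.\hfill$\Box$

\section{Sharpness of the thresholds}
We prove the two parts of Theorem \ref{thm:sharp} in turn.

\subsection{Nonexistence in $L^2(0,T;H^2)$ for $p>6$}
Fix $x_0\in\Omega$ and set
\[
h(d):=\sin\big((1+d^2)^{p/6}\big),\qquad w(\bF):=h(\det\bF),\qquad\bF_0(x):=|x-x_0|^{-3/p}\,\bI .
\]
Then $|w|\le1$, and $\partial_{\bF}w=h'(\det\bF)\cof\bF$ satisfies \eqref{growth}. Since $3/p<1/2$, we have $\bF_0\in H^1$, so {\bf A4} holds.

Let $g(d):=\int_0^d|h'|$ for $d\ge0$ and $g(d):=0$ for $d<0$. The total variation of the sine grows linearly, so $g(d)\ge cd^{p/3}-C$ for $d\ge0$, with $c>0$. Therefore $g(\det\bF_0)\ge c|x-x_0|^{-3}-C$, and
\begin{equation}\label{infinite}
\int_\Omega g(\det\bF_0)=\infty .
\end{equation}

Suppose that a weak solution satisfies $\bF\in L^2(0,T;H^2)$. Then $\bF(t)$ is bounded for a.e.\ $t$, and Remark \ref{rem:ren} gives
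\[
\partial_{\bF}w(\bF)=\bM+\lambda\Delta\bF\in L^2(\Omega_T).
\]
Let $g_k\in C^1(\R)$ be defined by $g_k(0)=0$ and $g_k'=\min(g',k)$. For a.e.\ $x$ the map $t\mapsto\bF(x,t)$ is absolutely continuous, and $\cof\bF:\partial_t\bF\in L^1(\Omega_T)$. Moreover, $\cof\bF:(\nabla\bv)\bF=\det\bF\,\diver\bv=0$. Hence \eqref{W2} gives
\[
\partial_tg_k(\det\bF)+\bv\cdot\nabla g_k(\det\bF)=-\gamma\,g_k'(\det\bF)\cof\bF:\bM .
\]
For a.e.\ $t$ we have $g_k(\det\bF)\in H^1$, so the transport term has zero integral over $\Omega$. The right-hand side is bounded in modulus by $\gamma|\partial_{\bF}w(\bF)||\bM|$. Choosing a time $t_0$ at which $\bF(t_0)$ is bounded, we find
\[
\int_\Omega g_k(\det\bF_0)\le\int_\Omega g(\det\bF(t_0))+\gamma\|\partial_{\bF}w(\bF)\|_{L^2(\Omega_T)}\|\bM\|_{L^2(\Omega_T)}<\infty .
\]
The bound is independent of $k$. By monotone convergence this contradicts \eqref{infinite}.\hfill$\Box$

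\subsection{An unbounded stationary solution}
We let $W$ depend only on four entries $(z,y)\in\R\times\R^3$ of $\sqrt\lambda\,\bF$, and we set the other entries, $\phi$, $\bv$, $\bM$ and $\mu$ equal to zero. The solution will be a harmonic map into a hypersurface of revolution, running to infinity along its axis.

For $\sigma\ge0$ define
\begin{gather*}
h(\sigma):=\tfrac12\sigma(1+\sigma)^{-2+1/\kappa},\qquad g(\sigma):=\Big(1+\tfrac12h(\sigma)^2+\int_\sigma^\infty h^2\Big)^{1/2},\\
\theta:=\frac{h'-h}{2g},\qquad f(\sigma):=\int_0^\sigma h\sqrt{1-\theta^2}.
\end{gather*}
The integral of $h^2$ is finite because $\kappa>2$. We have $|h|,|h'|,|\theta|\le\frac12$ and $g'=h\theta$, and $g,g',g''$ are bounded. The function $f$ is an increasing bijection of $[0,\infty)$, comparable to $\sigma^{1/\kappa}$ for large $\sigma$. From $f'^2+g'^2=h^2$ and $(g^2)'=\frac12(h^2)'-h^2$ we obtain
\begin{equation}\label{orth}
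f'(f''-f')+g'(g''-g'-2g)=0 .
\end{equation}

In the unit ball, with $\sigma=-\log|x|$ and $\bom=x/|x|$, set
\[
(z,y)(x):=\big(f(\sigma),\,g(\sigma)\bom\big).
\]
Its gradient is bounded by $C/|x|$, so it belongs to $H^1$. It satisfies the Neumann condition because $h(0)=0$, and it tends to infinity as $x\to0$. By \eqref{orth}, for $0<|x|<1$,
\begin{equation}\label{lap}
\Delta(z,y)=e^{2\sigma}\big(f''-f',\,(g''-g'-2g)\bom\big)=e^{2\sigma}(g''-g'-2g)\big(-g'/f',\,\bom\big).
\end{equation}

It remains to build the potential. The function $\varrho:=g\circ f^{-1}$ is $C^1$ on $[0,\infty)$, with $\varrho'\circ f=\theta/\sqrt{1-\theta^2}$. Extend it to $\R$ with $\varrho$ and $\varrho'$ bounded and continuous, and put $P(z,y):=|y|^2-\varrho(z)^2$. Define a continuous function $a$ by
\[
a(f(\sigma)):=e^{2\sigma}\,\frac{g''-g'-2g}{2g},\qquad a(z):=a(0)\ \text{ for }z<0 .
\]
Then $|a(z)|\le C\exp(C|z|^\kappa)$. Along our map we have $P=0$ and $DP=2g(-g'/f',\bom)$, so \eqref{lap} reads $\Delta(z,y)=a(z)DP(z,y)$. Finally, set
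\[
W(z,y):=\sin\Big(\int_z^{z+\arctan P(z,y)}a(r)\,dr\Big).
\]
This function is bounded and $C^1$, it satisfies $|DW(Y)|\le C\exp(C|Y|^\kappa)$, and $DW=a(z)DP$ on $\{P=0\}$. Hence $\Delta U=DW(U)$ classically away from the origin.

Every test function admissible in \eqref{W4} vanishes near the origin, so \eqref{W4} holds with $G=0$. Equations \eqref{W1}--\eqref{W3} and inequality \eqref{energy} are trivially satisfied. The bounds \eqref{exp} hold with $K=1$, because $|U|^2\le C(1+\sigma^{2/\kappa})$. Since $\bF$ is unbounded, the proof is complete.\hfill$\Box$

\section{Conclusion}
Global existence for \eqref{sys} in three dimensions needs only $C^1$ energy densities that are bounded from below, and it persists for singular Cahn--Hilliard potentials. The growth of the energy affects regularity only. The class $L^2(0,T;H^2)$ is available for all energies satisfying \eqref{growth} exactly when $p\le6$, and $H^2$ regularity at almost every time holds for every sub-Gaussian growth.

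Several questions are not settled here. We do not prove uniqueness. In particular, Theorem \ref{thm:sharp}(ii) does not exclude a second, more regular solution with the same datum. We do not know whether the time exponent $4/(p-4)$ is optimal for $p>6$, nor whether $H^2$ regularity holds for exactly Gaussian growth. Elastic energies that blow up as $\det\bF\to0$ are not covered, because their derivatives are unbounded on bounded sets.

\end{document}
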